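\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\Gr{{\mathbf G}}
\def\G{\Gamma}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{A short proof of the formula for the number of $A+B\ne C$ solutions
in abelian groups and Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf\large Abstract}

\vspace{4mm}
This note concerns a counting problem from Additive Combinatorics.
Semchankau, Shabanov and Shkredov showed that an abelian group of order $N$ has
$$
  3\cdot 4^N+N3^{N+1}+O((3-c_*)^N)
$$
triples of subsets $A,B,C$ with $(A+B)\cap C=\emptyset$. We give a short
self-contained proof by elementary counting in regular graphs. It needs no
Fourier analysis, no sumset inequalities and no hypergraph container theorem.
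It allows any $c_*<3-2\sqrt2$, and it applies unchanged to all Latin squares,
in particular to non-abelian groups.

\section{Introduction}

Our subject is the number of triples of sets that contain no solution of the
equation $x+y=z$. We begin with the hypergraph form of the question, which is
both its origin and the natural setting for the proof. A set of vertices of a
graph or hypergraph $H$ is \emph{independent} if no edge lies inside it, and
$i(H)$ stands for the number of such sets. Throughout, $\log=\log_2$.

\subsection{Related work: independent sets in regular graphs and hypergraphs}

Alon \cite{Alon} proved that a $d$-regular graph $\G$ on $n$ vertices has at
most $2^{(1/2+o(1))n}$ independent sets as $d\to\infty$. Sapozhenko \cite{Sap}
found a very short proof with a better error term. The sharp inequality
\begin{equation}\label{f:KZ}
  i(\G)\le (2^{d+1}-1)^{n/(2d)},\qquad d\ge1,
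\end{equation}
is due to Kahn \cite{Kahn} in the bipartite case and to Zhao \cite{Zhao} in
general. Our proof does not use it.

Cohen, Perkins, Sarantis and Tetali \cite{CPST} asked for an analogue of
\eqref{f:KZ} for regular uniform hypergraphs in which two edges share at most
one vertex. Their $3$-uniform model example is the addition table of a cyclic
group, and it belongs to the following class. Call $H=(V,E)$ a \emph{Latin
hypergraph of order $N$} if $V=V_1\sqcup V_2\sqcup V_3$ with $|V_j|=N$, each edge
consists of one vertex from each part, and any two vertices from different
parts lie in exactly one edge. Equivalently, the edges are the triples (row,
column, symbol) of a Latin square. We prove the following.

\begin{theorem}\label{t:Latin}
There is an absolute constant $K$ such that every Latin hypergraph $H$ of order
$N\ge2$ satisfies
\begin{equation}\label{f:Latin}
  \left|\,i(H)-3\cdot4^N-N3^{N+1}\right|\le 2^{3N/2+KN^{2/3}\log N}.
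\end{equation}
\end{theorem}

\subsection{The problem for abelian groups}

Given an abelian group $\Gr$ of order $N$, take three copies of $\Gr$ as
$V_1,V_2,V_3$ and the triples $(x,y,x+y)$ as edges. This hypergraph is Latin,
and its independent sets are exactly the triples $(A,B,C)$ with
$(A+B)\cap C=\emptyset$. Since $2^{3/2}<3$, Theorem \ref{t:Latin} contains the
main result of Semchankau, Shabanov and Shkredov \cite{SSS}, with an explicit
constant.

\begin{theorem}\label{t:groups}
Fix $0<c_*<3-2\sqrt2$. In any abelian group $\Gr$ of order $N$, the number of
triples $A,B,C\subseteq\Gr$ with $(A+B)\cap C=\emptyset$ is
$$
  3\cdot 4^N+N3^{N+1}+O((3-c_*)^N),
$$
where the implied constant depends only on $c_*$.
\end{theorem}

The two main terms count the triples whose smallest set is empty or a
singleton. The difficulty lies in the triples with all three sets large. In
\cite{SSS} these are handled by Fourier analysis, Chang's theorem, Bohr sets and
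the extension of Pollard's theorem to abelian groups \cite{GR}. Araujo, Balogh
and Garcia \cite{ABG} found a simpler proof, which already gives the above range
of $c_*$, as well as finer results for groups of odd order. They keep the
Pollard-type theorem, derive a supersaturation statement from it, and apply the
hypergraph container theorem \cite{ST}. When one of the sets is small, they
apply Kahn's theorem to its link graph.

We replace the whole treatment of large sets by one observation. \emph{Once $k$
elements of each of $A$, $B$ and $C$ are fixed, the entire triple is an
independent set in a known $2k$-regular graph on $3N$ vertices.} For large $k$
such a graph has at most about $2^{3N/2}$ independent sets. So the exponent
$3/2$, which in \cite{SSS,ABG} comes from the size of the largest proper
subgroup, here comes from regularity alone.

The observation is a three-set version of the device by which Alon \cite{Alon}
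counted sum-free sets: he fixed a small subset of the set and passed to the
Cayley graph it defines. The division into cases by the size of the smallest
set follows \cite{SSS,ABG}, and so does the treatment of the easy cases.

\bigskip
In section 2 we prove two simple bounds for regular graphs. In section 3 we
deduce Theorem \ref{t:Latin} from them. No other result is used.

\section{The case of regular graphs}

Both lemmas of this section are known. The first is a crude form of
Sapozhenko's bound \cite{Sap}. The proof is his graph container argument, with
the greedy selection written as a maximization.

\begin{lemma}\label{l:regular}
If $\G$ is a $d$-regular graph on $n$ vertices and $d\ge1$, then
$$
  i(\G)\le 2^{n/2}(3n)^{n/\sqrt d}.
$$
\end{lemma}

\begin{proof}
Put $t=\sqrt d$. For a vertex set $S$, let $\G(S)$ be the set of vertices with a
neighbour in $S$. Let $W=W(S)$ consist of those $v\notin\G(S)$ that have at most
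$t$ neighbours outside $\G(S)$. Counting the edges between $W$ and $\G(S)$ gives
$$
  (d-t)|W|\le d\,|\G(S)|\le d\,(n-|W|).
$$
Hence $2d|W|\le dn+tn$, that is, $|W|\le n/2+n/(2t)$.

Given an independent set $I$, choose $S\subseteq I$ maximizing $|\G(S)|-t|S|$.
Comparison with the empty set shows that $|S|\le n/t$. Comparison with
$S\cup\{v\}$ shows that each $v\in I$ has at most $t$ neighbours outside
$\G(S)$. Since $I$ is also disjoint from $\G(S)$, we have $I\subseteq W(S)$.
There are at most $(n+1)^{n/t}$ sets $S$ of size at most $n/t$, so
\[
  i(\G)\le (n+1)^{n/t}\,2^{n/2+n/(2t)}\le 2^{n/2}(3n)^{n/t}. \qedhere
\]
\end{proof}

The second lemma is the standard count for even cycles, which is also used in
\cite{ABG}.

\begin{lemma}\label{l:cycles}
If $\G$ is a $2$-regular bipartite graph on $2N$ vertices, then
$i(\G)\le7^{N/2}$.
\end{lemma}

\begin{proof}
Each component is a cycle of some length $2\ell$ with $\ell\ge2$. Its
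independent sets are the binary words of length $2\ell$ with no two cyclically
adjacent ones. Writing $\varphi=(1+\sqrt5)/2$, we see that their number is
$$
  \operatorname{tr}\begin{pmatrix}1&1\\1&0\end{pmatrix}^{2\ell}
  =\varphi^{2\ell}+\varphi^{-2\ell}
  \le(\varphi^4+\varphi^{-4})^{\ell/2}=7^{\ell/2},
$$
where the inequality holds because $\ell/2\ge1$. Now multiply over the
components.
\end{proof}

\section{The case of Latin hypergraphs}

Let $H=(V,E)$ be a Latin hypergraph of order $N\ge2$. The \emph{link} of a
vertex $v$ is the set of pairs
$$
  L_v=\{\{x,y\}:\ \{v,x,y\}\in E\}.
$$
Two vertices from different parts lie in exactly one edge. Therefore $L_v$ is a
perfect matching between the two parts not containing $v$, and the links of
distinct vertices have no pair in common. Also, if $I$ is independent in $H$ and
$v\in I$, then $I$ contains no pair from $L_v$.

\begin{proof}[Proof of Theorem \ref{t:Latin}]
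Put $k=\lceil N^{2/3}\rceil\ge2$. For an independent set $I$, call the three sets
$I\cap V_j$ its \emph{pieces}, and let $m$ be the size of the smallest piece. We
count the sets $I$ according to the value of $m$.

\medskip
\emph{Case $m=0$.} Every set with an empty piece is independent. Their number is
$$
  8^N-(2^N-1)^3=3\cdot4^N+O(2^N).
$$

\emph{Case $m=1$.} A set having $\{v\}$ as a piece is independent if and only if
it contains none of the $N$ disjoint pairs of $L_v$. So each of the $3N$ vertices
$v$ gives exactly $3^N$ independent sets. Summing over $v$ counts each $I$ once
for every piece of size one. This multiplicity is $1$ if $m=1$ and $0$ otherwise,
unless two pieces of $I$ have size at most one. There are at most $3(N+1)^22^N$
such exceptions, each counted at most three times. Thus this case contributes
$$
  N3^{N+1}+O(N^22^N).
$$

\emph{Case $2\le m<k$.} There are at most $3N^k$ choices for a smallest piece.
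Fix it, and take two of its vertices $u\ne v$. The rest of $I$ is independent in
$L_u\cup L_v$, which is a $2$-regular bipartite graph on the other two parts. By
Lemma \ref{l:cycles}, this case contributes at most
\begin{equation}\label{f:small}
  3N^k\,7^{N/2}.
\end{equation}

\emph{Case $m\ge k$.} Now $I$ contains a set $T$ with exactly $k$ vertices in
each part, and there are at most $N^{3k}$ choices for $T$. Fix $T$, and let $\G_T$
be the graph on $V$ with edge set $\bigcup_{v\in T}L_v$. Then $I$ is independent
in $\G_T$. A vertex $x\in V$ receives one edge from each of the $2k$ vertices of
$T$ outside its own part, and these edges are distinct. So $\G_T$ is a
$2k$-regular graph on $3N$ vertices. By Lemma \ref{l:regular}, this case
contributes at most
\begin{equation}\label{f:large}
  N^{3k}\,2^{3N/2}\,(9N)^{3N/\sqrt{2k}}.
\end{equation}

Both $k$ and $N/\sqrt k$ are $O(N^{2/3})$, and $7^{N/2}<2^{3N/2}$. Hence
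\eqref{f:small}, \eqref{f:large} and the errors in the first two cases are all at
most $2^{3N/2+O(N^{2/3}\log N)}$, with absolute implied constants. Adding the four
cases gives \eqref{f:Latin}.
\end{proof}

\begin{remark}
A reader willing to quote \eqref{f:KZ} can skip section 2. That inequality
contains Lemma \ref{l:cycles}, and it replaces \eqref{f:large} by
$N^{3k}2^{3N/2+3N/(4k)}$. The constant value $k=9$ then gives the error term
$O(N^{27}2^{19N/12})$, which suffices for the theorem of \cite{SSS} because
$2^{19}<3^{12}$. The value $k=\lceil\sqrt{N/\log N}\,\rceil$ improves the
right-hand side of \eqref{f:Latin} to $2^{3N/2+O(\sqrt{N\log N})}$.
\end{remark}

\begin{remark}
An example from \cite{SSS} shows that the constant $3/2$ in \eqref{f:Latin}
cannot be lowered. If $\Gr$ has a subgroup $\Gr_0$ of index two, then all triples
with $A,B\subseteq\Gr_0$ and $C\subseteq\Gr\setminus\Gr_0$ are independent, and
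$(1-o(1))2^{3N/2}$ of them have $m\ge2$. The cases $m\le1$ already supply the two
main terms up to $O(N^22^N)$. So Theorem \ref{t:groups} fails for
$3-2\sqrt2<c_*<3$.
\end{remark}

\end{document}
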